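\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Assignment Maximization in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Afacan, B\'o and Turhan give efficient assignment-maximizing mechanisms that are undominated in equilibrium, yet may assign only half as many students as is feasible. We show that lotteries remove this loss. In any market there is a finite mechanism without transfers in which truth-telling is an equilibrium and every Nash equilibrium, pure or mixed, yields a Pareto efficient matching of maximum size with probability one. With nine or more schools, rank-order lists suffice for maximum size in all pure equilibria. Without lotteries, neither of their two classes of mechanisms can be dominated, whatever the message space.
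\end{abstract}

\noindent\emph{Keywords}: Market Design, Maximal Matching, School Choice, Nash Implementation, Lotteries.

\section{Introduction}

We study a designer who wants to place as many students as possible at schools they find acceptable, and who faces strategic students. \citet{ABT}, henceforth ABT, propose two classes of mechanisms for this goal, $EAM$ and $FAM$. Both maximize the number of assignments when reports are sincere. In equilibrium, however, an $EAM$ mechanism reduces to a serial dictatorship, which may assign only half as many students as is feasible. The main equilibrium result of ABT is that no deterministic, individually rational mechanism improves on this at some problem without doing worse at another.

We show that a designer who can use lotteries attains the maximum itself. In every market we construct a finite mechanism in which \emph{every} equilibrium, pure or mixed, gives a maximal and efficient matching with probability one, for all cardinal utilities (Theorem \ref{thm:main}). A variant is maximal with probability one and fair for unassigned students with probability arbitrarily close to one. These mechanisms ask students for more than a preference list. With at least nine schools, maximality in all pure equilibria can be had with lists alone, so the theorem of ABT fails once a mechanism may randomize (Theorem \ref{thm:direct}). Randomization is indispensable. We extend their theorem to deterministic mechanisms with arbitrary messages, and prove it for $FAM$ mechanisms, a case they leave open (Theorem \ref{thm:det}).

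The idea is visible with two students who claim to accept only school $a$, which has one seat. If the seat always goes to the first student, she has no reason to reveal that she would also accept school $b$. If the seat is raffled, she sometimes loses, and can then be offered $b$. She takes the offer exactly when her claim was false. In general, it is enough to test in this way the students who are left out of some maximal matching.

\section{Related Literature}

Work on the size of matchings under incentive constraints has mostly concerned strategy-proofness and related axioms. \citet{AD} give conditions under which no strategy-proof, individually rational mechanism size-wise dominates a given one. Our proof of Theorem \ref{thm:det} adapts the truncation argument of ABT and the use of list extensions by \citet{AD}. \citet{KMRZ} show that deterministic strategy-proof mechanisms guarantee at most half of the maximum, and that random serial dictatorship guarantees the fraction $1-1/e$. This fraction is optimal under envy-freeness \citep{BM} and under weak truncation-robustness and regularity axioms \citep{Noda}. We work instead, as ABT do, with Nash equilibrium under complete information.

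Lotteries are a familiar tool in implementation theory. \citet{Matsushima} and \citet{AS} use them to obtain the desired outcome with probability close to one, whereas our matchings are maximal with probability one. \citet{Bochet} and \citet{BO} randomize only out of equilibrium. They therefore still need the monotonicity condition of \citet{Maskin}, which no deterministic selection of maximal matchings satisfies in general. \citet{MR} study mixed Nash implementation for all cardinal representations of ordinal preferences, using integer games. The closest construction to ours is that of \citet{CKSX}, who dispense with integer games by using transfers.

Our mechanism borrows several ideas. Letting an agent refute a claim about her by choosing from its lower contour set goes back to \citet{Maskin}. Eliciting preferences through small random menus is due to \citet{AM}. Combining the two, with cross-checks of a separately reported own preference, follows \citet{CKSX}. Theorem \ref{thm:direct} uses a compressed cross-check in the spirit of \citet{Saijo}. What we add is a lottery over maximal matchings that these tests can certify, and a system of vetoes that rules out unwanted mixed equilibria without transfers, for any number of students.

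\section{Model}

A \textbf{market} $(I,S,\succ,q)$ has a set $I$ of $n$ students and a finite set $S$ of schools. School $s$ has a strict priority order $\succ_s$ and a capacity $q_s\geq1$. Let $\mathcal P$ be the set of strict orders on $S\cup\{\emptyset\}$, where $\emptyset$ means being unassigned. A \textbf{problem} is a profile $P\in\mathcal P^n$. We write $Ac(P_i)$ for the set of \textbf{acceptable} schools, those ranked above $\emptyset$, and call $P_i$ \textbf{blank} if there are none.

A \textbf{matching} $\mu$ gives each student $i$ an alternative $\mu_i\in S\cup\{\emptyset\}$ and respects capacities. Its size $|\mu|$ is the number of assigned students. At a problem $P$, a matching is
\begin{itemize}
\item \textbf{individually rational} if nobody has an unacceptable school;
\item \textbf{maximal} if it has the largest size among individually rational matchings and is one of them;
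\item \textbf{efficient} if no matching Pareto dominates it;
\item \textbf{fair for unassigned students} if no unassigned student accepts a school that admits someone of lower priority;
\item \textbf{stable} if it is individually rational and every school that a student prefers to her assignment is filled with students of higher priority.
\end{itemize}

A \textbf{mechanism} gives each student a set of messages and maps message profiles to lotteries over matchings. It is \textbf{finite} if the message sets are, \textbf{deterministic} if it never randomizes, and \textbf{direct} if every message set is $\mathcal P$. A direct mechanism is individually rational if it only draws matchings that are individually rational at the reported problem.

Student $i$ maximizes the expectation of a utility $u_i$ that represents $P_i$, with $u_i(\emptyset)=0$. Utilities are common knowledge among the students and unknown to the designer. An \textbf{equilibrium} is a Nash equilibrium of the resulting game. We identify a student's lottery with the vector of her probabilities for the schools, so the zero vector leaves her unassigned.

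The mechanisms of ABT are deterministic and direct. We use the following facts about them.\footnote{See their Theorems 1 and 2, and Proposition 2 with its proof. Result numbers refer to arXiv:2012.01011.}
\begin{itemize}
\item[(E)] An $EAM$ mechanism is based on an ordering of the students. Its outcome is maximal and efficient at the reported problem. Its unique pure equilibrium outcome is that of the serial dictatorship with the same ordering.
\item[(F)] A $FAM$ mechanism starts from an $EAM$ outcome and repeatedly lets an unassigned student displace a lower-priority student from a school she accepts. Its outcome is maximal and fair for unassigned students at the reported problem. Every stable matching is a pure equilibrium outcome.
\end{itemize}

Call a deterministic mechanism \textbf{admissible} if it has a pure equilibrium at every problem and all its pure equilibrium outcomes are individually rational. This covers every rival mechanism considered by ABT, because a blank report secures $\emptyset$. For deterministic mechanisms we have the observation of \citet{Maskin}:
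\begin{itemize}
\item[(M)] If $\mu$ is a pure equilibrium outcome at $P$, and for each $i$ every alternative above $\mu_i$ in $P'_i$ is also above it in $P_i$, then $\mu$ is a pure equilibrium outcome at $P'$.
\end{itemize}
It implies that the loss from strategic behavior can be large.

\begin{prop}\label{prop:half}
Consider $2k$ students and two schools with $k$ seats each. Every admissible deterministic mechanism has, at some problem, an equilibrium that assigns at most half as many students as a (nonempty) maximal matching.
\end{prop}
\begin{proof}
Let everyone accept only $a$, and take an equilibrium outcome $\mu$, of size $t\leq k$. Now let the $t$ assigned students also accept $b$, below $a$. By (M), $\mu$ remains an equilibrium outcome, while $k+t\geq2t$ students can be assigned.
\end{proof}

\subsection{A Class of Maximal Lotteries}

Fix an $EAM$ or $FAM$ mechanism $\psi$ and a number $\varepsilon\in(0,1)$. For each problem $Q$, the lottery $x(Q)$ selects $\psi(Q)$ with probability $1-\varepsilon$. With probability $\varepsilon$ it selects uniformly among the matchings that are both maximal and efficient at $Q$. Let $x_i(Q)$ be the lottery of student $i$.

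A student is \textbf{at risk} at $Q$ if some maximal matching leaves her unassigned. The lottery has two properties.
\begin{itemize}
\item[(X1)] A student at risk at $Q$ is unassigned with positive probability.
\item[(X2)] If $Q_i$ is not blank, then $x_i(Q)\neq0$.
\end{itemize}
To see them, note that Pareto improvements of a maximal matching do not change who is assigned. Moreover, if a student who accepts $s$ is unassigned at a maximal matching, then $s$ is full and she can replace one of its students.

\begin{defn}
A preference $L_i$ of student $i$ \textbf{contests} $Q$ if, for some $\mu$ in the support of $x(Q)$, some alternative is below $\mu_i$ in $Q_i$ and above $\mu_i$ in $L_i$. The problem $Q$ is \textbf{sound} at $P$ if no $P_i$ contests it.
\end{defn}

Clearly $P$ is sound at $P$. A sound problem may be false, but its lottery is as good as required.

\begin{prop}\label{prop:sound}
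Let $Q$ be sound at $P$, and let $\mu$ be in the support of $x(Q)$. Then $\mu$ is maximal at $P$. If $\mu$ is efficient at $Q$, or fair for unassigned students at $Q$, then it has the same property at $P$.
\end{prop}

\subsection{A Class of Mechanisms with Proposals and Vetoes}

Let $\kappa$ be the smallest positive probability that any $x(Q)$ gives to a matching, and let $\delta=\kappa/(4n)$. We use two lotteries for a student $i$ who submits a list $L_i\in\mathcal P$.
\begin{itemize}
\item The lottery $y_i(Q,L_i)$ draws $\mu$ from $x(Q)$ and tosses a fair coin. On heads she gets the $L_i$-best of $\mu_i$ and $\emptyset$. On tails she gets the $L_i$-best of $\mu_i$ and the alternatives below it in $Q_i$.
\item The lottery $f(L_i)$ draws two schools independently and uniformly. She gets the $L_i$-best of these and $\emptyset$.
\end{itemize}

A message is a triple $(L_i,Q^i,V_i)$. It consists of a \textbf{list} $L_i\in\mathcal P$, a \textbf{proposal} $Q^i\in\mathcal P^n$ or the symbol $Q^i=\bot$ for no proposal, and a set $V_i\subseteq\mathcal P^n$ of \textbf{vetoed} problems. A student contests a problem if her list does. Given a message profile, the outcome is found as follows.

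\textbf{Step 0.} A student is \textbf{active} if her list is not blank. Let $K$ be the set of active students. The others remain unassigned, and their proposals and vetoes are ignored. A proposal of $i\in K$ is \textbf{defeated} if another student, active or not, contests it, or if another active student vetoes it.

If $K=\{i\}$, then $i$ gets the top school of $L_i$ for sure if she has an undefeated proposal, and with probability $1/2$ otherwise. If $|K|\geq2$, go to Step 1.

\textbf{Step 1.} For distinct $i,k\in K$, define the \textbf{offer} $o_{ik}$ and the vector $b_{ik}$ by
\[
(o_{ik},b_{ik})=\begin{cases}
\big(\delta f(L_i),\,0\big) & \text{if $Q^k=\bot$ or some $j\neq i$ contests $Q^k$,}\\
\big(y_i(Q^k,L_i),\,x_i(Q^k)\big) & \text{otherwise.}
\end{cases}
\]
In the first case $j$ may be $k$ herself.

\textbf{Step 2.} For distinct $i,k\in K$, define the fine
\[
d_{ik}=\begin{cases}
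|V_i|/|\mathcal P^n| & \text{if } Q^k=\bot,\\
1 & \text{if } Q^k\in V_i,\\
2 & \text{if $Q^k\in\mathcal P^n\setminus V_i$ and $k$ contests $Q^k$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Let $\lambda_i=1-\frac{1}{4n}\sum_{k\in K\setminus\{i\}}d_{ik}$, so that $1/2\leq\lambda_i\leq1$.

\textbf{Step 3.} Student $i\in K$ receives the lottery $\frac1{|K|}\sum_{k\in K}a_{ik}$. Here $a_{ii}=y_i(Q^i,L_i)$ if she has an undefeated proposal, and $a_{ii}=0$ otherwise. For $k\neq i$,
\[
a_{ik}=\begin{cases}
\frac{\lambda_i}{2}\,o_{ik}+\frac18\,b_{ik} & \text{if $i$ has a defeated proposal,}\\
\lambda_i\,o_{ik} & \text{otherwise.}
\end{cases}
\]

Call the profile \textbf{regular} if every active student has an undefeated proposal that she does not contest herself. At a regular profile, the mechanism picks $k\in K$ uniformly and draws a matching from $x(Q^k)$. At any other profile, it uses a fixed lottery over matchings with the probabilities of Step 3. The Appendix shows that this is well defined.

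Each choice of $\psi$ and $\varepsilon$ gives a finite mechanism, which we call a ``Lottery Assignment Maximizing'' ($LAM$) mechanism. A student who makes no proposal, or whose proposal is undefeated, never receives a school that her list declares unacceptable.

\section{Incentives and Equilibrium Analysis}

Our main result is that the properties $EAM$ mechanisms have under sincere reporting hold in all equilibria of a $LAM$ mechanism.

\begin{thm}\label{thm:main}
In any market, consider the $LAM$ mechanism built on $\psi$ and $\varepsilon$. For every problem $P$ and all utilities representing it:
\begin{itemize}
\item[(i)] It is an equilibrium for each student $i$ to list $P_i$, propose $P$, and veto every other problem. Its outcome is $x(P)$.
\item[(ii)] In every equilibrium, pure or mixed, the matching is maximal at $P$ with probability one.
\item[(iii)] If $\psi$ is an $EAM$ mechanism, then in every equilibrium the matching is efficient at $P$ with probability one. If $\psi$ is a $FAM$ mechanism, it is fair for unassigned students at $P$ with probability at least $1-\varepsilon$.
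\end{itemize}
\end{thm}

The proof runs as follows. Making no proposal is better than making one that is sure to be defeated. But a student who makes no proposal gives the others a strict incentive to list truthfully and not to veto the truth, and she would then gain by proposing it. So every active student proposes. Other students' lists stop false claims about them, and their vetoes stop false claims about the proposer.

To compare mechanisms we use the criterion of ABT, applied to expected sizes.

\begin{defn}
A mechanism $\phi$ \textbf{size-wise dominates} $\psi$ \textbf{in equilibrium} if, at every problem, each pure equilibrium of $\phi$ has at least the expected size of each pure equilibrium of $\psi$, and at some problem all these comparisons are strict.
\end{defn}

\begin{cor}\label{cor:dom}
If $|S|\geq2$ and $n>\min_sq_s$, then every $LAM$ mechanism size-wise dominates every $EAM$ and every $FAM$ mechanism in equilibrium.
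\end{cor}

In the remaining markets serial dictatorships and stable matchings are already maximal, so there is nothing to gain.

A $LAM$ mechanism departs from the framework of ABT in two ways: it randomizes, and it uses richer messages. The next two theorems show that the first is what matters.

\begin{thm}\label{thm:direct}
In any market with at least nine schools, there is an individually rational direct mechanism such that, for every problem and all utilities representing it, a pure equilibrium exists and every pure equilibrium gives a maximal matching with probability one.
\end{thm}

Corollary \ref{cor:dom} holds for this mechanism too. It uses each list as a code for two sets of schools, and the bound of nine only ensures that there are enough lists. If the two sets may be reported directly, the construction works in every market.

\begin{thm}\label{thm:det}
In any market, no $EAM$ mechanism and no $FAM$ mechanism is size-wise dominated in equilibrium by an admissible deterministic mechanism, whatever its message sets.
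\end{thm}

For $EAM$ mechanisms and direct rivals, this is Theorem 3 of ABT.\footnote{Their proof truncates preferences and then carries an equilibrium back to the original problem. That step requires the students with truncated preferences to be assigned. The proof in the Appendix establishes this.}

Theorem \ref{thm:main} makes two concessions. Fairness holds only with probability $1-\varepsilon$, and a student who makes a proposal risks an unacceptable school out of equilibrium. Neither can be avoided.

\begin{prop}\label{prop:limits}
Consider two students and two schools $a,b$ with one seat each. Suppose that a finite mechanism has a pure equilibrium for all utilities, and that all its pure equilibria are maximal with probability one. Then:
\begin{itemize}
\item[(i)] Some pure equilibrium violates fairness for unassigned students with positive probability.
\item[(ii)] In some pure equilibrium, a student who accepts only $a$ sends a message that, against some message of the other student, gives her $b$ with positive probability.
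\end{itemize}
\end{prop}

Our positive results rely on complete information, and the messages of a $LAM$ mechanism are too large for practical use. We do not know whether Theorem \ref{thm:direct} extends to mixed equilibria, to efficiency, or to all markets with fewer than nine schools.

\section*{Appendix}

\subsection*{Proofs}

\subsubsection*{Proposition \ref{prop:sound}}

We begin with a test for maximality.

\begin{lem}\label{lem:berge}
Let $\mu$ be maximal at $Q$ and individually rational at $P$. If $Ac(P_i)\subseteq Ac(Q_i)$ for every student $i$ at risk at $Q$, then $\mu$ is maximal at $P$.
\end{lem}
\begin{proof}
Suppose not. By the augmenting path theorem \citep{Berge}, applied to individual seats, there are distinct students $i_0,\dots,i_r$ and schools $s_t\in Ac(P_{i_t})$ such that $\mu_{i_0}=\emptyset$, $\mu_{i_{t+1}}=s_t$ for $t<r$, and $s_r$ has a vacant seat. Obtain $\mu^t$ from $\mu$ by moving $i_l$ to $s_l$ for each $l<t$ and leaving $i_t$ unassigned. Every school has as many students under $\mu^t$ as under $\mu$.

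We show by induction that $s_t\in Ac(Q_{i_t})$. If this holds for all $l<t$, then $\mu^t$ is individually rational at $Q$, hence maximal at $Q$. So $i_t$ is at risk, and $s_t\in Ac(P_{i_t})\subseteq Ac(Q_{i_t})$. Placing $i_r$ at $s_r$ in $\mu^r$ now gives a matching that is individually rational at $Q$ and larger than $\mu$, a contradiction.
\end{proof}

Let $Q$ be sound at $P$ and let $\mu$ be in the support of $x(Q)$. If $\mu_i$ is a school, then $\emptyset$ is below it in $Q_i$, and hence in $P_i$. So $\mu$ is individually rational at $P$. If $i$ is at risk at $Q$, then by (X1) some matching in the support gives her $\emptyset$, and soundness gives $Ac(P_i)\subseteq Ac(Q_i)$. By Lemma \ref{lem:berge}, $\mu$ is maximal at $P$.

Finally, soundness says that every alternative above $\mu_i$ in $P_i$ is above it in $Q_i$. A Pareto improvement on $\mu$ at $P$, or a violation of fairness for unassigned students at $P$, is therefore also one at $Q$. \qed

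\subsubsection*{Theorem \ref{thm:main}}

We first record the properties of $y_i$ and $f$.

\begin{lem}\label{lem:menus}
Let $u_i$ represent $P_i$, let $Q$ be a problem, and let $L_i$ be a list.
\begin{itemize}
\item[(a)] If $L_i$ does not contest $Q$, then $y_i(Q,L_i)=x_i(Q)$. If it does, then $y_i(Q,L_i)$ gives each school probability at most $1-\kappa/2$.
\item[(b)] The list $P_i$ maximizes both $u_i(y_i(Q,\cdot))$ and $u_i(f(\cdot))$, and both maxima are nonnegative. If $L_i$ maximizes either of them, then $L_i$ contests $Q$ if and only if $P_i$ does.
\item[(c)] A blank list of $i$ contests $Q$ if and only if $Q_i$ is not blank.
\item[(d)] If $L_i$ is not blank, then $f(L_i)\neq0$. If in addition $Q_i$ is blank, then $y_i(Q,L_i)\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
Both lotteries let the list choose from a random menu that contains $\emptyset$. The list contests $Q$ exactly when, for some $\mu$ in the support of $x(Q)$, its choice on tails differs from $\mu_i$.

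(a) If the list does not contest $Q$, it always chooses $\mu_i$. If it does, then with probability at least $\kappa$ the drawn $\mu$ is such that no school is chosen on both heads and tails.

(b) A list is a maximizer exactly when it makes the same choice as $P_i$ from every menu that has positive probability. This settles the claim for $y_i$. For $f$, it means that $L_i$ and $P_i$ have the same acceptable schools, in the same order. If some $\mu_i$ in the support of $x(Q)$ is an unacceptable school, both lists contest $Q$. Otherwise they have the same alternatives above each $\mu_i$.

(c) A blank list contests $Q$ exactly when $x_i(Q)\neq0$. Now use (X2).

(d) Every menu $\{s,\emptyset\}$ has positive probability under $f$. If $Q_i$ is blank, the menu on tails is all of $S\cup\{\emptyset\}$.
\end{proof}

\textbf{The mechanism is well defined.} By the Birkhoff--von Neumann theorem with capacities \citep[see][]{BCKM}, a nonnegative matrix with row sums at most $1$ and column sums at most $q_s$ is the matrix of assignment probabilities of a lottery over matchings. Each $a_{ik}$ has total mass at most $1$. It is therefore enough to check, for each $k\in K$, that $\sum_{i\in K}a_{ik}$ respects capacities. There are three cases.
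\begin{itemize}
\item If $Q^k=\bot$ or at least two students contest $Q^k$, every $a_{ik}$ has mass at most $\delta$, and $n\delta\leq1$.
\item If nobody contests $Q^k$, then $a_{ik}\leq x_i(Q^k)$ coordinatewise for every $i$.
\item If only $j$ contests $Q^k$, then $a_{ik}$ has mass at most $\delta$ for all $i\neq j$. If $j$ is active, each coordinate of $a_{jk}$ is at most $\max\{1-\kappa/2,\,5/8\}\leq1-\kappa/4$. Each column sum is thus at most $1-\kappa/4+n\delta=1$.
\end{itemize}
At a regular profile all fines are zero, $a_{ik}=x_i(Q^k)$ for all $i,k\in K$, and $x(Q^k)$ assigns no inactive student by Lemma \ref{lem:menus}(c). So the prescribed lottery has the probabilities of Step 3.

\medskip
From now on, let $N$ be the set of students whose true preference is not blank.

\textbf{Part (i).} Students outside $N$ are unassigned, which is best for them. If $N$ has one student, she gets her top school, as she does under $x(P)$. If $|N|\geq2$, the profile is regular and its outcome is $x(P)$. Student $i\in N$ obtains $v=u_i(x_i(P))\geq0$.

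A blank list would give her $0$. After any other deviation, $o_{ik}=y_i(P,L_i)$ and $b_{ik}=x_i(P)$ for each $k\in N\setminus\{i\}$, so $u_i(a_{ik})\leq v$ by Lemma \ref{lem:menus}(a) and (b). Every proposal other than $P$ is vetoed, so $u_i(a_{ii})\leq v$ as well.

\textbf{Parts (ii) and (iii).} Fix an equilibrium. Call a message or a profile \emph{played} if it has positive probability. Students randomize independently, so any combination of played messages is a played profile. A student outside $N$ can secure $0$ and dislikes every school, so she is never assigned.

For $i\in N$, let $U_{ik}$ be the utility of the offer $o_{ik}$ when her list is $P_i$. By Lemma \ref{lem:menus}(b), $U_{ik}\geq0$. Since $x_i(Q)=y_i(Q,Q_i)$, we also have $U_{ik}\geq u_i(b_{ik})$. We use two observations.

\begin{itemize}
\item[(O1)] \emph{Suppose $i\in N$ plays an active message with which her lottery, at some played profile, includes the term $y_i(Q,L_i)$ or the term $f(L_i)$. Then $L_i$ maximizes the utility of that term, and $L_i$ contests $Q$ if and only if $P_i$ does. In the case of $f$, this holds for every $Q$.}
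\end{itemize}
Indeed, as long as $i$ is active, her list has no effect on $K$, on $\lambda_i$, on whether her proposal is defeated, or on which case of Step 1 applies to her. Her expected utility is thus a constant plus a weighted sum of the utilities of choices from menus, with nonnegative weights that do not depend on $L_i$. The list $P_i$ maximizes all terms at once, so a best response maximizes each term of positive weight. Lemma \ref{lem:menus}(b) gives the rest. In particular, at played profiles her offers have utility $U_{ik}$.

\begin{itemize}
\item[(O2)] \emph{If $i\in N$ and $U_{ik}=0$, then her offer is $y_i(Q^k,\cdot)$, the preference $Q^k_i$ is not blank, $P_i$ contests $Q^k$, and $u_i(b_{ik})<0$.}
\end{itemize}
Indeed, under the list $P_i$ the offer contains only acceptable schools, so it must be the zero vector. The first two statements follow from Lemma \ref{lem:menus}(d). By (X2), $x_i(Q^k)\neq0$. She rejects all of its schools on heads, which gives the last two.

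Since $\lambda_i/2\geq1/4$, we obtain, both when $U_{ik}>0$ and when $U_{ik}=0$,
\begin{equation}\label{eq:gap}
\tfrac{\lambda_i}{2}\,U_{ik}>\tfrac18\,u_i(b_{ik}).
\end{equation}

\textbf{Claim 1.} \emph{No $i\in N$ plays an active message whose proposal is defeated with probability one.}

Suppose she does, and let her switch to $(P_i,\bot,V_i)$. Whenever another student is active, she gains strictly by \eqref{eq:gap}. When she is alone, she does not lose. So the others must never be active. But then she gets a school with probability only $1/2$. She could get her top school for sure by listing $P_i$ and proposing a problem in which all other preferences are blank, by Lemma \ref{lem:menus}(c).

\textbf{Claim 2.} \emph{At every played profile, $K=N$.}

Suppose first that $i\notin N$ is active at a played profile $m$. She is never assigned, so by Step 0 another student $k$ is active at $m$. By Lemma \ref{lem:menus}(d), $k$ makes a proposal $Q$, the offer $o_{ik}$ is $y_i(Q,L_i)$, and $Q_i$ is not blank. Against $m_{-i}$, every played active message of $i$ receives the offer $y_i(Q,\cdot)$. That offer must be zero while $x_i(Q)\neq0$, so its list contests $Q$ by Lemma \ref{lem:menus}(a). Blank lists of $i$ contest $Q$ too. Hence the proposal in $m_k$ is defeated with probability one, and $k\notin N$ by Claim 1.

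Student $k$ is therefore never assigned either. The same use of Lemma \ref{lem:menus}(d) shows that, at $m$, we have $o_{ki}=y_k(Q^i,L_k)$ and $Q^i_k$ is not blank. So $b_{ki}\neq0$. As her proposal is defeated, $k$ is assigned with positive probability, a contradiction.

Suppose next that $i\in N$ plays a blank list, so that her equilibrium utility is $0$. Listing $P_i$ with no proposal never gives negative utility, so it must give exactly $0$ against every played $m_{-i}$. Fix one such $m_{-i}$. Some $k\neq i$ is active in it, and $U_{ik}=0$. By (O2), an active $i$ receives the offer $y_i(Q^k,\cdot)$, the preference $Q^k_i$ is not blank, and $P_i$ contests $Q^k$. By (O1) and Lemma \ref{lem:menus}(c), every played list of $i$ contests $Q^k$. Since $k\in N$ by the first part, this contradicts Claim 1.

\medskip
If $N$ is empty, nobody is assigned. If it has one student, she can secure her top school, and so receives it. The theorem holds in both cases. Assume from now on that $|N|\geq2$.

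\textbf{Claim 3.} \emph{Suppose $k\in N$ plays a message with proposal $Q$. For $j\neq k$, neither $P_j$ nor any played list of $j$ contests $Q$. The list in $k$'s message contests $Q$ if and only if $P_k$ does.}

By Claim 1, this message belongs to a played profile $m$ at which $Q$ is undefeated. There $a_{kk}=y_k(Q,L_k)$, so (O1) gives the second statement. Let $j\in N\setminus\{k\}$. Against $m_{-j}$, each played message of $j$ receives the offer $y_j(Q,\cdot)$ or $\delta f(\cdot)$ from $k$. By (O1), each played list of $j$ contests $Q$ if and only if $P_j$ does. The same holds for $j\notin N$, by Claim 2 and Lemma \ref{lem:menus}(c). As the list of $j$ at $m$ does not contest $Q$, the first statement follows.

\textbf{Claim 4.} \emph{Every student in $N$ always makes a proposal.}

Suppose $k\in N$ plays a message with no proposal. Then every played message of each $j\in N\setminus\{k\}$ receives the offer $\delta f(\cdot)$ with positive probability. By (O1), no played list of such a student contests $P$. Nor do the blank lists of students outside $N$.

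Suppose that some $j\in N\setminus\{k\}$ plays a message with $P\in V_j$, and let her remove $P$ from $V_j$. This affects her lottery only through $\lambda_j$. The fine $d_{jl}$ falls when $l$ makes no proposal. It falls from $1$ to $0$ when $l$ proposes $P$, since $l$ then does not contest $P$, by Claim 3. Otherwise it is unchanged. All her offers have nonnegative utility, and $U_{jk}>0$ when $k$ makes no proposal. So she gains strictly, which is impossible.

Thus a proposal of $P$ by $k$ would never be defeated. If she lists $P_k$, proposes $P$ and keeps her vetoes, the utility of her offers does not fall and $\lambda_k$ is unchanged. The term $a_{kk}$ changes from $0$ to $x_k(P)$, which has positive utility by (X2). This is a profitable deviation.

\textbf{Claim 5.} \emph{Every proposal played by a student in $N$ is sound at $P$.}

Suppose $k\in N$ plays a proposal $Q$ that is not sound. By Claim 3, $P_k$ contests $Q$, student $k$ contests $Q$ whenever she proposes it, and no other student in $N$ ever proposes $Q$. Take $j\in N\setminus\{k\}$. By Claim 1, she plays a message with $Q\notin V_j$. Let her add $Q$ to $V_j$. By Claim 4, the only effect on her lottery is that $d_{jk}$ falls from $2$ to $1$ when $k$ proposes $Q$. In that event her offer from $k$ is $\delta f(\cdot)$ and has positive utility. So she gains strictly, a contradiction.

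\textbf{Claim 6.} \emph{Every played profile is regular.}

By Claims 3--5, at a played profile every active student makes a proposal and nobody contests any of them. Suppose $j\in N$ plays a message vetoing a problem $Q$ that some $k\in N\setminus\{j\}$ proposes with positive probability. Removing $Q$ from $V_j$ lowers $d_{jl}$ from $1$ to $0$ whenever $l$ proposes $Q$, and changes no other fine. Since $P_j$ does not contest $Q$, (O2) gives $U_{jk}>0$ when $k$ proposes $Q$. So $j$ gains strictly, a contradiction.

\medskip
By Claims 5 and 6, the equilibrium outcome is a mixture of lotteries $x(Q)$ with $Q$ sound at $P$. If $\psi$ is an $EAM$ mechanism, every matching in the support of $x(Q)$ is efficient at $Q$. If it is a $FAM$ mechanism, $x(Q)$ is fair for unassigned students at $Q$ with probability at least $1-\varepsilon$. Proposition \ref{prop:sound} now gives (ii) and (iii). \qed

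\subsubsection*{Corollary \ref{cor:dom}}

Equilibrium outcomes of $EAM$ and $FAM$ mechanisms are individually rational, so Theorem \ref{thm:main} gives the weak comparison. For the strict one, choose a school $a$ with $q_a<n$ and another school $b$. Let $J$ consist of the first $q_a$ students in the ordering of the $EAM$ mechanism or, for a $FAM$ mechanism, in $\succ_a$. Students in $J$ accept $a$ and then $b$, one further student accepts only $a$, and all other preferences are blank. A maximal matching has size $q_a+1$.

In every pure equilibrium all of $J$ is assigned to $a$. For $EAM$ this follows from (E). Under $FAM$, a member of $J$ secures $a$ by listing only $a$. Otherwise maximality would force $a$ to be full, and it would admit a student of lower priority. So every pure equilibrium has size $q_a$. \qed

\subsubsection*{Theorem \ref{thm:direct}}

For a profile $A=(A_i)_{i\in I}$ of subsets of $S$, let $w(A)$ be the uniform lottery over the matchings that are maximal when the acceptable sets are $A$. It satisfies the analogues of (X1) and (X2). Let $\eta$ be the smallest positive probability of a matching under any $w(A)$, and let $\gamma=\eta/(2n)$. For $B\subseteq S$, let $h(B)$ be the uniform lottery on $B$, or the zero vector if $B$ is empty. Let $N$ be as before.

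\textbf{The mechanism.} Since $4^{|S|}\leq|S|!$ for $|S|\geq9$, we can assign to each pair $(A_i,H_i)$ of subsets of $S$, with $A_i$ nonempty, a distinct list in which all schools are acceptable. A student who submits one of these lists is active. Any other student is inactive and remains unassigned, and we take her $A_i$ to be empty. The mechanism is therefore individually rational.

Write $\oplus$ for symmetric difference. The \emph{error} of an active student $i$ is $e_i=H_i\oplus\bigoplus_{j\neq i}A_j$. She is \emph{right} if $e_i$ is empty, and \emph{wrong} otherwise. The \emph{claim} of an active student $j$ about $i\neq j$ is
\[
H_j\oplus\bigoplus_{l\neq i,j}A_l=A_i\oplus e_j .
\]
It does not depend on the message of $i$. Student $i$ \emph{faces} $B$ if there are other active students and all their claims about her equal $B$. An active student $i$ receives the following lottery.
\begin{enumerate}
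\item If she is the only active student, she gets $h(A_i)$ if right and $\gamma h(A_i)$ if wrong.
\item If others are active but she faces no nonempty set, she gets $2\gamma h(A_i)$ if right and $\gamma h(A_i)$ if wrong.
\item If she faces a nonempty set $B$, let $v=w_i(B,A_{-i})$.
\begin{itemize}
\item If she is wrong, she gets $\gamma v$.
\item If she is right and $A_i=B$, she gets $v$.
\item If she is right and $A_i\neq B$, she gets nothing when $v$ gives one school for sure. Otherwise she gets $v$ with the coordinates outside $A_i$ set to zero, plus $2\gamma h(A_i\setminus B)$ if she is at risk at $(B,A_{-i})$.
\end{itemize}
\end{enumerate}

These lotteries are jointly feasible. This is clear with at most one active student. If there are more and all are right, each faces her own $A_i$, and the mechanism draws from $w(A)$. If someone is wrong, only a right student under rule 3 can have mass above $2\gamma$. If $i$ is such a student, all other active students have the same nonempty error. So they are all wrong, and $B\neq A_i$. Each of her coordinates is then at most $1-\eta+2\gamma$. Her total mass is at most $1$, because $v$ has mass at most $1-\eta$ when she is at risk. Each column sum is at most $1-\eta+2n\gamma=1$, so the Birkhoff--von Neumann theorem applies.

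\textbf{Existence.} Let the students outside $N$ be inactive. If $N=\{i\}$, let $i$ be right, with $A_i$ consisting of her top school. If $|N|\geq2$, let every $i\in N$ be right, with $A_i=Ac(P_i)$. She then faces $Ac(P_i)$, and any deviation gives her part of $w_i(A)$ plus, possibly, unacceptable schools. So these profiles are equilibria.

\textbf{Maximality.} Take a pure equilibrium. Note that a student can choose any nonempty $A_i$ and be right, without changing what she faces.

Suppose an active student $i$ is wrong. She is assigned with positive probability, so $i\in N$. Under rules 1 and 2, she gains by being right and naming only her top school. Under rule 3, her utility is $\gamma u_i(v)$, with $v\neq0$. If $u_i(v)>0$, she gains by being right with $A_i=B$. If $u_i(v)<0$, she gains by being inactive. If $u_i(v)=0$, then $v$ contains both acceptable and unacceptable schools, and she gains by being right with $A_i=Ac(P_i)$.

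So all active students are right. Each of them is then assigned with positive probability, and hence belongs to $N$. An inactive member of $N$ would, on entering, be alone or face the empty set, and would gain by naming her top school. So the active students are exactly those in $N$. If $|N|\leq1$, the student in $N$, if any, gets her top school, and we are done.

If $|N|\geq2$, the outcome is $w(A)$ and each $i\in N$ faces $A_i$. The lottery $w_i(A)$ contains no unacceptable school. If it gave one for sure, she would gain by being inactive. If it gave one with smaller probability, she would gain by being right with the set $Ac(P_i)$. That deviation is also profitable if she is at risk at $A$ and $Ac(P_i)\not\subseteq A_i$. Lemma \ref{lem:berge}, applied to a problem whose acceptable sets are $A$, shows that every matching in the support of $w(A)$ is maximal at $P$. \qed

\subsubsection*{Theorem \ref{thm:det}}

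The result rests on the following lemma.

\begin{lem}\label{lem:rigid}
Fix any priorities. Let $\phi$ be an admissible deterministic mechanism whose pure equilibrium outcomes are, at every problem, at least as large as every stable matching. Then for every $P$ and every $\nu$ stable at $P$, some pure equilibrium outcome of $\phi$ at $P$ has size $|\nu|$.
\end{lem}
\begin{proof}
If $\nu$ fills all seats, this is immediate. Otherwise let $t$ be a school with a vacant seat. Obtain $\hat P$ from $P$ by moving $\emptyset$ directly below $\nu_i$ for each student $i$ assigned under $\nu$. Then $\nu$ is stable at $\hat P$. Under $\hat P$, a school that $\nu$ does not fill is acceptable only to the students whom $\nu$ places there. So $\nu$ is maximal at $\hat P$, and a pure equilibrium outcome $\mu$ at $\hat P$ has size exactly $|\nu|$.

Suppose some $j$ is assigned under $\mu$ but not under $\nu$. School $t$ is unacceptable to her. Obtain $P'$ from $\hat P$ by making $t$ her last acceptable school. By (M), $\mu$ is an equilibrium outcome at $P'$. Adding $j$ to $t$ in $\nu$ gives a matching that is stable at $P'$, since any school that a student prefers to her new assignment is one she preferred under $\nu$, and so is filled by the same students of higher priority. Hence $|\mu|\geq|\nu|+1$, a contradiction.

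So $\mu$ and $\nu$ assign the same students. For each of them, the alternatives above $\mu_i$ are the same in $P_i$ and $\hat P_i$. The other students have $P_i=\hat P_i$. By (M), $\mu$ is an equilibrium outcome at $P$.
\end{proof}

Let $\psi$ be an $EAM$ or $FAM$ mechanism. In the $EAM$ case, give every school the ordering of $\psi$ as its priority, so that the serial dictatorship outcome is the only stable matching. In the $FAM$ case, keep the given priorities. By (E) and (F), every stable matching is a pure equilibrium outcome of $\psi$.

If an admissible deterministic $\phi$ size-wise dominated $\psi$ in equilibrium, it would satisfy the hypothesis of Lemma \ref{lem:rigid}. At every problem, some equilibrium of $\phi$ would then have the same size as some equilibrium of $\psi$. This contradicts the strict part of domination. \qed

\subsubsection*{Proposition \ref{prop:limits}}

Let student 1 have priority at $a$. Let $P^0$ be a problem in which both students accept only $a$. Obtain $P^i$ from $P^0$ by letting student $i$ also accept $b$, below $a$.

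(i) If a pure equilibrium at $P^0$ is maximal and fair for unassigned students with probability one, it gives $a$ to student 1 for sure. It then remains an equilibrium at $P^1$, with the utility of student 2 unchanged. There it is not maximal.

(ii) Let $p$ be the smallest positive probability that the mechanism ever gives to a matching. At $P^1$, choose utilities with $p\,u_1(a)>u_1(b)$, and let $m_2$ be the message of student 2 in a pure equilibrium. Student 1 gets $b$ for sure in that equilibrium. Hence no message gives her a positive probability of $a$ against $m_2$. Symmetrically, $P^2$ yields an equilibrium message $m_1$ of student 1 against which student 2 cannot obtain $a$.

If neither $m_1$ nor $m_2$ ever gave $b$ to its sender, the profile $(m_1,m_2)$ would leave both students unassigned. It would be an equilibrium at $P^0$, where it is not maximal. \qed

\end{document}
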